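\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Var}{\operatorname{Var}}

\title{\bf Critical and subcritical multiplicative chaos for counting statistics of circular $\beta$-ensembles, with and without regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the eigenvalues of the circular $\beta$-ensemble in a sliding mesoscopic arc. For every $\beta>0$ and every mesoscopic scale, we prove that the normalized exponential of this field converges to Gaussian multiplicative chaos throughout the subcritical phase and at the critical point. The field may be smoothed at any vanishing scale, or not at all. In the subcritical phase, complex moments converge in their whole range of existence. Beyond the critical point, the Gaussian behavior persists when the smoothing scale is large compared with the eigenvalue spacing. Without smoothing, we find the exact order of the mass and prove that the centered maximum is tight, but we show that the Gaussian limit fails for all large exponents. The same results hold for the $\mathrm{Sine}_\beta$ process.
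\end{abstract}

\section{Introduction}

\subsection{Background and results for the C$\beta$E}

The eigenvalue counting function of a large random unitary matrix resembles a log-correlated Gaussian field. A sensitive test of this resemblance is whether its exponential converges to a Gaussian multiplicative chaos (GMC) measure. Lambert, Ostrovsky and Simm \cite{LOS} proved such a convergence for smoothed mesoscopic counting statistics in the subcritical phase. We determine what happens when the restrictions on the smoothing, the exponent and the ensemble are lifted.

Fix $\beta>0$ and $\ell>0$. Let $\theta_1,\dots,\theta_N\in\R/2\pi\Z$ be distributed according to the circular $\beta$-ensemble (C$\beta$E), whose density is proportional to $\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^\beta$. The case $\beta=2$ is the CUE. A mesoscopic scale is any sequence $L=L_N$ with
\begin{equation}\label{meso}
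L\to\infty,\qquad N/L\to\infty .
\end{equation}
With $h=\pi\sqrt{\beta/2}$, the counting field and its regularizations are
\begin{equation}\label{field}
X_N(u)=h\Big(\#\Big\{j:\theta_j\in\Big(\frac{u-\ell/2}{L},\frac{u+\ell/2}{L}\Big]\Big\}-\frac{N\ell}{2\pi L}\Big),\qquad
X_{N,\epsilon}(u)=\int X_N(u+\epsilon y)\phi(y)\,dy .
\end{equation}
Unless we say otherwise, $\phi$ is a smooth probability density supported in $[-1,1]$. We allow $\epsilon=0$, so that $X_{N,0}=X_N$. The number of logarithmic scales carried by the field is
\[
T=\log\min\{N/L,\,1/\epsilon\}.
\]

The limiting object is built from the centered stationary Gaussian field $G$ on $\R$ with covariance
\[
Q(u-v),\qquad Q(x)=\tfrac12\log\big|1-\ell^2/x^2\big| .
\]
Put $G_\epsilon(u)=\int G(u+\epsilon y)\phi(y)dy$. Let $b(t)=1$ if $|\gamma|<\sqrt2$ and $b(t)=\sqrt t$ if $|\gamma|=\sqrt2$. The following result is known; see Appendix~\ref{app} for references.

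\begin{theorem}\label{th:gauss}
For $|\gamma|\le\sqrt2$, the measures $b(\log\frac1\epsilon)\,e^{\gamma G_\epsilon(u)-\frac{\gamma^2}2\E G_\epsilon(u)^2}du$ converge vaguely in probability as $\epsilon\to0$. The limit $\nu^\gamma$ does not depend on $\phi$. Almost surely it has no atoms and charges every open interval.
\end{theorem}

Its random matrix counterpart is
\begin{equation}\label{mu}
\mu^\gamma_{N,\epsilon}(du)=b(T)\,\frac{e^{\gamma X_{N,\epsilon}(u)}}{\E e^{\gamma X_{N,\epsilon}(0)}}\,du .
\end{equation}
Theorem 1.3 of \cite{LOS} gives convergence to $\nu^\gamma$ when $\beta=2$, $L=N^\alpha$, $0<\gamma<\sqrt2$, and $N\epsilon/L$ grows like a power of $N$. That paper asks whether the result extends to $\gamma=\sqrt2$. It also identifies merging Fisher--Hartwig singularities as the obstacle to taking $\epsilon=0$. Our main theorem settles both points.

Throughout, $w$ denotes a continuous, compactly supported function with $w\ge0$ and $w\not\equiv0$.

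\begin{theorem}\label{th:main}
Let $\beta>0$, assume \eqref{meso}, and let $\epsilon_N\ge0$ be any sequence tending to $0$. For every $|\gamma|\le\sqrt2$ and every $w$,
\[
\mu^\gamma_{N,\epsilon_N}(w)\Rightarrow\nu^\gamma(w),\qquad N\to\infty .
\]
Equivalently, $\mu^\gamma_{N,\epsilon_N}$ converges in law to $\nu^\gamma$ in the vague topology.
\end{theorem}

For $|\gamma|<\sqrt2$, both measures have Lebesgue measure as their mean. The convergence then extends, by approximation in $L^1$, to bounded measurable test functions with compact support. In this phase the moments also converge.

\begin{theorem}\label{th:moments}
In the setting of Theorem~\ref{th:main}, let $0<|\gamma|<\sqrt2$. Then $\E\,\mu^\gamma_{N,\epsilon_N}(w)^q\to\E\,\nu^\gamma(w)^q$ for every $q\in\mathbb C$ with $\Re q<2/\gamma^2$.
\end{theorem}

It is natural to ask whether the agreement with the Gaussian field extends to every $\gamma$. It does as soon as the smoothing scale is large compared with the spacing.

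\begin{theorem}\label{th:reg}
Let $\phi$ be a probability density in the Schwartz class. Assume \eqref{meso}, $\epsilon=\epsilon_N\to0$ and $N\epsilon/L\to\infty$. For every $\gamma\in\R$, the L\'evy--Prokhorov distance between the laws of
\[
\log\int e^{\gamma X_{N,\epsilon}}w\qquad\text{and}\qquad\log\int e^{\gamma G_\epsilon}w
\]
tends to $0$. Moreover $\E e^{\gamma X_{N,\epsilon}(0)}\sim\E e^{\gamma G_\epsilon(0)}$ and $\Var X_{N,\epsilon}(0)-\Var G_\epsilon(0)\to0$.
\end{theorem}

Thus every limit theorem for the Gaussian integrals passes to the C$\beta$E. In particular, we recover \cite[Theorem 1.3]{LOS} with its Schwartz mollifiers and its normalization by the variance. For $\gamma>\sqrt2$, put
\[
\mm(T)=\sqrt2\,T-\frac{3}{2\sqrt2}\log T,\qquad \M^\gamma_{N,\epsilon}(w)=e^T\int e^{\gamma(X_{N,\epsilon}-\mm(T))}w ,
\]
and let $\mathcal P^\gamma$ be the atomic random measure with $\E e^{-\mathcal P^\gamma(w)}=\E\exp\big(-\nu^{\sqrt2}(w^{\sqrt2/\gamma})\big)$. Up to a constant factor, this is the supercritical Gaussian limit \cite{MRV,BH}. Suppose that $\phi$ satisfies the hypotheses of \cite[Theorem A]{BH} and that $w$ is supported in an interval shorter than $\ell$. That theorem and Theorem~\ref{th:reg} then give $\M^\gamma_{N,\epsilon}(w)\Rightarrow c\,\mathcal P^\gamma(w)$, for a constant $c>0$, whenever $N\epsilon/L\to\infty$. Without smoothing, the order of magnitude is the same but the limit theorem is false in general.

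\begin{theorem}\label{th:super}
Assume \eqref{meso}.
\begin{enumerate}
\item[(i)] For any $\epsilon_N\ge0$ tending to $0$ and any $\gamma>\sqrt2$, the sequence $\log\M^\gamma_{N,\epsilon_N}(w)$ is tight.
\item[(ii)] For any compact interval $J$ of positive length, $\max_JX_N-\mm(\log(N/L))$ is tight.
\item[(iii)] Given $(L_N)$ and $w$, there is $\gamma_1<\infty$ such that for $\gamma>\gamma_1$ no deterministic sequence $a_N>0$ satisfies $a_N\int e^{\gamma X_N}w\Rightarrow\mathcal P^\gamma(w)$.
\end{enumerate}
\end{theorem}

Part (ii) sharpens the leading order lower bound announced in \cite{LOS}. We do not identify the limit points of $\M^\gamma_{N,0}$, and we do not know whether one can take $\gamma_1=\sqrt2$. The parameter $\ell$ is fixed in all statements, so we do not address the limit $\ell\to\infty$ also considered in \cite{LOS}.

The closest earlier results concern the global scale $L=1$. Subcritical convergence was proved for the CUE characteristic polynomial in \cite{Webb,NSW} and for counting functions of unitarily invariant Hermitian ensembles in \cite{CFLW}. For the C$\beta$E, it was proved with regularization in \cite{Lam}, and by Lambert and Najnudel \cite{LN} for the characteristic polynomial and the counting function themselves. Chhaibi, M\'eliot, Najnudel and Nikeghbali \cite{CMNN} obtained Fisher--Hartwig asymptotics for all $\beta$, together with moments of the total mass. Tightness and convergence of the global maximum are due to \cite{CMN} and \cite{PZ}. Very recently, Lambert, Najnudel, Paquette and Zeitouni \cite{LNPZ} identified the derivative martingale of \cite{PZ} with critical GMC on the circle. These works do not cover the sliding field \eqref{field}, which is a difference of two translates of the counting function at a mesoscopic distance. Our proofs do not use their chaos or extremal theorems.

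\subsection{Strategy of the proof}

We construct the ensembles of all sizes from one sequence of Verblunsky coefficients. For fixed $L$ and $\epsilon>0$, the field with $N=\infty$ is then exactly Gaussian. This observation is due to Chhaibi and Najnudel \cite{CN}, and it also underlies \cite{LN,LNPZ,CMNN}. We compare the finite and infinite ensembles in three steps.

First, the coefficients of index larger than $L/\epsilon$ change the smoothed field by a bounded amount, uniformly in the past. This gives Theorem~\ref{th:reg} and, with monotonicity, a two-sided comparison up to constants. The comparison is enough for the moment bounds and for Theorem~\ref{th:super}.

Second, we restart the recursion a bounded number of logarithmic scales before $T$. Monotonicity traps the field between two fields whose last scales decouple at distinct points.

Third, a conditional law of large numbers averages out the last scales. It requires only that the measure built from the earlier scales has no atoms in the limit, and the first step supplies this. Hence no barrier estimate is needed, even at the critical point. Absence of atoms plays a similar role in the Gaussian uniqueness theorem of Junnila and Saksman \cite{JS}.

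Some other ingredients have precedents. Oscillatory sums of Pr\"ufer phases were controlled in \cite{Kil}, and correctors of the kind used in Section~\ref{sec:exp} appear in \cite{CMNN}. The use of conditional Jensen inequalities for moments also appears in \cite{CMNN}. The diffusion limit in Section~\ref{sec:mix} is a version of that in \cite{KS}.

\subsection{Results for the $\mathrm{Sine}_\beta$ process}

Let $\Lambda$ be the $\mathrm{Sine}_\beta$ process of intensity $1/2\pi$, that is, the limit in law of $\{N\theta_j\}$ \cite{KS}. For $n>0$, put
\[
X^{\rm Sine}_n(u)=h\Big(\#\,\Lambda\cap\big(n(u-\ell/2),n(u+\ell/2)\big]-\frac{n\ell}{2\pi}\Big).
\]

\begin{theorem}\label{th:sine}
Theorems \ref{th:main}--\ref{th:super} hold along any sequence $n\to\infty$, with $X_N$ replaced by $X_n^{\rm Sine}$ and $N/L$ replaced by $n$.
\end{theorem}

For $\beta=2$, the regularized subcritical case is treated in \cite{LOS}, with a stronger mode of convergence. Bufetov \cite{Buf} announced a GMC limit for the random entire function associated with the sine process. For general $\beta$, the first order of the maximal deviation of the counting process was found in \cite{HP}, and related exponential moments are computed in \cite{BSZ}.

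\subsection{Overview of the paper}

Section~\ref{sec:prufer} describes the coupling. Section~\ref{sec:main} proves the theorems from three estimates, which are established in Section~\ref{sec:asym}. Appendix~\ref{app} collects the Gaussian facts.

Constants $C$ may depend on $\beta,\gamma,\ell,\phi,w$ and may change from line to line. We write $o_\P(1)$ for a quantity tending to $0$ in probability. We shall use the following \emph{sampling principle}. If measurable processes converge in finite-dimensional distributions and have uniformly bounded second moments, then their integrals against a fixed probability measure converge jointly in law. To see this, replace each integral by an average over $M$ independent sample points. The error is $O(M^{-1/2})$ in $L^2$.

\subsection{Verblunsky coefficients and Pr\"ufer phases}\label{sec:prufer}

Let $\alpha_0,\alpha_1,\dots$ be independent, rotation invariant random variables in the unit disk, with $\P(|\alpha_k|^2\ge r)=(1-r)^{\beta(k+1)/2}$. Then
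\[
\E|\alpha_k|^2=(1+\beta(k+1)/2)^{-1},\qquad \E|\alpha_k|^p\le C_p(k+1)^{-p/2}.
\]
Let $\eta$ be an independent uniform angle. Put $\kappa=h/2\pi=\sqrt{\beta/8}$ and
\[
\xi(z)=-2\kappa\,\Im\log(1-z)\quad(|z|\le1),\qquad \xi(1)=\pi\kappa .
\]
We have $|\xi(z)|\le\pi\kappa|z|$ and $\xi(z)=2\kappa\Im z+O(|z|^2)$, and $\xi$ has mean zero on circles centered at $0$. For $m\le k$, define recursively the phase started from $\omega$ at step $m$:
\begin{equation}\label{rec}
\varpi_{m,k}(x,\omega)=\omega+\frac{(k-m)x}{L}+\frac{\psi_{m,k}(x,\omega)}{\kappa},\qquad
\psi_{m,k}(x,\omega)=\sum_{j=m}^{k-1}\xi\big(\alpha_je^{i\varpi_{m,j}(x,\omega)}\big).
\end{equation}
The function $\psi_{m,k}$ depends only on $x$ modulo $2\pi L$ and $\omega$ modulo $2\pi$. Write $\varpi_k(x)=\varpi_{0,k}(x,x/L)$ and $\psi_k(x)=\psi_{0,k}(x,x/L)$. Then $\psi_k$ is centered and stationary, and
\[
\psi_k(x)=\psi_m(x)+\psi_{m,k}(x,\varpi_m(x)).
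\]
A tilde, as in $\tilde\psi_{m,N}$ or $\tilde\psi_N$, means that the last coefficient $\alpha_{N-1}$ is replaced by $e^{i\eta}$.

For $|\alpha|\le1$, the map $\omega\mapsto\omega+\xi(\alpha e^{i\omega})/\kappa$ is nondecreasing. Hence $\varpi_{m,k}(x,\omega)$ is nondecreasing in $x$ and in $\omega$, with or without a tilde. In particular, in both cases,
\begin{equation}\label{mono}
\psi_k(x)\le\psi_k(x')+\kappa(k+1)(x'-x)/L\qquad\text{for }x\le x' .
\end{equation}

We use two known facts. The first \cite{KN,KS} is that the solutions $\theta$ of $\varpi_{N-1}(L\theta)+\eta\in2\pi\Z$ form a C$\beta$E of size $N$. Since $\omega+\xi(e^{i(\eta+\omega)})/\kappa=2\pi\lfloor(\omega+\eta)/2\pi\rfloor+\pi-\eta$, we may therefore take $X_{N,\epsilon}$ to be
\begin{equation}\label{repr}
X^\ell_{N,\epsilon}(u)=\int\big(\tilde\psi_N(u+\ell/2+\epsilon y)-\tilde\psi_N(u-\ell/2+\epsilon y)\big)\phi(y)\,dy .
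\end{equation}
The second (\cite[Proposition 3.1]{CN}, \cite[Section 1.2]{LN}) is that each Fourier coefficient of $\psi_k$ is the conditional expectation, given $\alpha_0,\dots,\alpha_{k-1}$, of that of a centered Gaussian field $\psi_\infty$. This field is a function of the $\alpha_j$ and has covariance
\[
-\tfrac12\log\big|2\sin((x-y)/2L)\big| .
\]
So $\int\psi_kf\to\int\psi_\infty f$ in $L^2$ for smooth periodic $f$. For $\epsilon>0$, we define the Gaussian field $X^\ell_{\infty,\epsilon}$ by putting $\psi_\infty$ in \eqref{repr}. For $N=\infty$ we have $T=\log(1/\epsilon)$. We denote by $\mu^\ell_{N,\epsilon}$ the measure \eqref{mu} built from $X^\ell_{N,\epsilon}$, for $N\le\infty$.

Formula \eqref{repr} makes sense for negative $\ell$, and $X^{-\ell}_{N,\epsilon}=-X^\ell_{N,\epsilon}$. From now on we therefore assume $\gamma>0$ and allow $\ell\ne0$ to have either sign.

\section{Proof of the main results}\label{sec:main}

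All parameters depend on an index tending to infinity, along which $L\to\infty$. We put $\epsilon_*=e^{-T}=\max\{\epsilon,L/N\}$, and we fix a compact interval $J$ containing the support of $w$.

\subsection{Comparison with the Gaussian field}

The next two statements are proved in Section~\ref{sec:asym}. In both, $\omega(\cdot)$ is an arbitrary measurable function on the circle $\R/2\pi L\Z$, and $|x-y|$ is the distance on this circle. The bounds do not depend on $\omega(\cdot)$. They therefore apply conditionally on $\alpha_0,\dots,\alpha_{m-1}$, uniformly in these variables.

\begin{proposition}\label{pr:exp}
Fix $A>0$. Let $L\le m\le m'<\infty$ with $L$ large, and put $\Psi(\sigma)=\int\psi_{m,m'}(x,\omega(x))\,\sigma(dx)$.
\begin{enumerate}
\item[(i)] If $\sigma$ is a real measure with $\|\sigma\|\le A$, then $\log\E e^{\Psi(\sigma)}\le C(1+\log(m'/m))$, and
\[
\log\E e^{\Psi(\sigma)}=\frac14\sum_x\sigma(\{x\})^2\log\frac{m'}m+O\Big(m^{-1/2}+\iint_{x\ne y}\log\Big(1+\frac L{m|x-y|}\Big)\,d|\sigma|\,d|\sigma|\Big).
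\]
\item[(ii)] Let $\sigma=\sum_jz_j\delta_{x_j}$ have at most four atoms, at mutual distances at least $d\ge L/m$, with $z_j\in\mathbb C$ and $|\Re z_j|\le A$. Then
\[
\Big|\E e^{\Psi(\sigma)}-(m'/m)^{\sum z_j^2/4}\Big|\le C(1+\|\sigma\|)^3\Big(m^{-1/2}+\frac L{md}\Big)(m'/m)^{\sum(\Re z_j)^2/4}.
\]
\end{enumerate}
The constants depend only on $A$ and $\beta$.
\end{proposition}

\begin{lemma}\label{le:tail}
Let $\phi$ be a Schwartz probability density, $0\le\epsilon\le1$ and $L\le m<N\le\infty$. Put
\[
\Xi=\int\tilde\psi_{m,N}\big(x+\epsilon y,\omega(x+\epsilon y)\big)\phi(y)\,dy .
\]
If $N=\infty$, assume $\epsilon>0$ and interpret $\Xi$ as the $L^2$ limit of the integrals of $\psi_{m,k}$. Let $a>0$.
\begin{enumerate}
\item[(i)] $\E e^{a|\Xi|}$ is bounded in terms of $a,\beta,\phi$ and an upper bound for $\min\{N/m,\,L/(m\epsilon)\}$.
\item[(ii)] If $N/m\to\infty$ and $m\epsilon/L\to\infty$, then $\E e^{a|\Xi|}\to1$, uniformly in $x$ and $\omega(\cdot)$.
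\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:reg}]
Take $m=\lceil\sqrt{NL/\epsilon}\,\rceil$, and let $Y$ be the field \eqref{repr} with $\psi_m$ in place of $\tilde\psi_N$. Let $X$ be either $X^\ell_{N,\epsilon}$ or $X^\ell_{\infty,\epsilon}$. Given $\alpha_0,\dots,\alpha_{m-1}$, the difference $X(u)-Y(u)$ is centered. By Lemma~\ref{le:tail}(ii) and Cauchy--Schwarz, the conditional mean of $e^{a|X(u)-Y(u)|}$ is $1+o(1)$, uniformly. Hence
\[
\E\Big[\int|e^{\gamma X}-e^{\gamma Y}|\,w\ \Big|\ \alpha_0,\dots,\alpha_{m-1}\Big]\le o(1)\int e^{\gamma Y}w ,
\]
and $\int e^{\gamma X}w/\int e^{\gamma Y}w\to1$ in probability. In the same way, $\E e^{\gamma X(0)}\sim\E e^{\gamma Y(0)}$ and $\Var X(0)=\Var Y(0)+o(1)$. This proves the theorem with $X^\ell_{\infty,\epsilon}$ in place of $G_\epsilon$. Lemma~\ref{le:circle}(i) completes the proof.
\end{proof}

From now on $\phi$ is supported in $[-1,1]$. For arbitrary $\epsilon\ge0$, the comparison survives up to constants.

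\begin{lemma}\label{le:dom}
Let $L+1\le N<\infty$, $X=X^\ell_{N,\epsilon}$ and $\cH=\sigma(\alpha_0,\dots,\alpha_{N-2},\eta)$. Put $\ell^\pm=\ell$ if $\epsilon\ge L/N$, and $\ell^\pm=\ell\pm4\epsilon_*$ otherwise. Let $Y^\pm=X^{\ell^\pm}_{\infty,\epsilon_*}$. Then
\begin{equation}\label{dom1}
C^{-1}\E[e^{\gamma Y^-(u)}|\cH]\le e^{\gamma X(u)}\le C\,\E[e^{\gamma Y^+(u)}|\cH].
\end{equation}
For $p\in\{1,2\}$ and a bounded measurable $f\ge0$ on $J^p$, write $I(X)=\int f(\mathbf u)\prod_{j\le p}e^{\gamma X(u_j)}d\mathbf u$. Then for all $\lambda>0$,
\begin{equation}\label{dom2}
\P\big(I(X)>\lambda I(Y^+)\big)+\P\big(I(Y^-)>\lambda I(X)\big)\le C/\lambda .
\end{equation}
The constants do not depend on $N,L,\epsilon,\ell$ or $f$.
\end{lemma}

\begin{proof}
We have $X^{\ell^-}_{N,\epsilon_*}-C\le X\le X^{\ell^+}_{N,\epsilon_*}+C$. This is trivial if $\epsilon\ge L/N$, and follows from \eqref{mono} otherwise. The step involving $\eta$ contributes at most $2\pi\kappa$ to \eqref{repr}. Apply Lemma~\ref{le:tail}(i) to the steps from $N-1$ to $\infty$. We obtain fields $\Gamma^\pm\ge0$ such that
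\[
Y^--\Gamma^-\le X\le Y^++\Gamma^+,\qquad \E[e^{a\Gamma^\pm(u)}|\cH]\le C_a .
\]
Since $X$ is $\cH$-measurable, \eqref{dom1} follows; for the upper bound use $\E[e^{-\gamma\Gamma^+}|\cH]\ge1/\E[e^{\gamma\Gamma^+}|\cH]$.

Next, $\E[I(X+\Gamma^\pm)|\cH]\le CI(X)$. We have $I(Y^-)\le I(X+\Gamma^-)$. By Cauchy--Schwarz, $I(X)^2\le I(Y^+)\,I(X+\Gamma^+)$. Each event in \eqref{dom2} thus forces $I(X+\Gamma^\pm)>\lambda I(X)$ for one choice of sign. The conditional Markov inequality concludes.
\end{proof}

By Lemma~\ref{le:circle}(ii), $\Var Y^\pm(u)=T+O(1)$ for large $T$. So \eqref{dom1} gives
\begin{equation}\label{norm}
C^{-1}e^{\gamma^2T/2}\le\E e^{\gamma X^\ell_{N,\epsilon}(0)}\le Ce^{\gamma^2T/2}.
\end{equation}
This holds for every fixed $\gamma$, and uniformly when $\ell$ varies in a small neighborhood of a nonzero value.

\subsection{Convergence in the subcritical and critical phases}

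Let $0<\gamma\le\sqrt2$. For $t\ge0$ put $k_t=\lceil Le^t\rceil$ and $\F_t=\sigma(\alpha_j:j<k_t)$. Define
\[
S^\ell_t(u)=\psi_{k_t}(u+\ell/2)-\psi_{k_t}(u-\ell/2),\qquad
\cZ^\ell_t(du)=b(t)\frac{e^{\gamma S^\ell_t(u)}}{\E e^{\gamma S_t^\ell(0)}}\,du .
\]
The two arcs centered at $u$ and $v$ have nearby endpoints when $(u,v)$ lies in
\[
D_t=\big\{(u,v)\in J^2:\operatorname{dist}(u-v,\{0,\ell,-\ell\})\le e^{-t/2}\big\}.
\]

\begin{lemma}\label{le:apriori}
Suppose that $t\to\infty$ and $\ell',\ell''\to\ell$. Then:
\begin{enumerate}
\item[(i)] $\cZ^{\ell'}_t(J)$ is tight and $(\cZ^{\ell'}_t)^{\otimes2}(D_t)=o_\P(1)$;
\item[(ii)] $\E e^{\gamma S^{\ell'}_t(0)}\sim\E e^{\gamma S^{\ell''}_t(0)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $S_t^{\ell'}$ differs from $X^{\ell'}_{k_t+1,0}$ by at most $2\pi\kappa$. By \eqref{dom2} and \eqref{norm}, it suffices to prove (i) for the corresponding Gaussian measures. These converge in law to $\nu^\gamma$ by Lemma~\ref{le:circle}(iii), which gives tightness. For fixed $s$, the set $D_s$ is compact and eventually contains $D_t$. As $s\to\infty$, $(\nu^\gamma)^{\otimes2}(D_s)$ decreases to the mass of three lines $u-v=\mathrm{const}$. This mass is zero because $\nu^\gamma$ has no atoms. The portmanteau theorem gives (i).

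For (ii), fix a large $s$. Proposition~\ref{pr:exp}(ii) gives
\[
\E e^{\gamma S_t^{\ell'}(0)}=(k_t/k_s)^{\gamma^2/2}\big(1+O(e^{-s/2})\big)\,\E e^{\gamma S^{\ell'}_s(0)},
\]
and likewise for $\ell''$. The variable $S_s^{\ell'}(0)-S_s^{\ell''}(0)$ is centered, and by \eqref{mono} it is bounded on one side by $Ce^s|\ell'-\ell''|$. So it tends to $0$ in $L^1$. The exponential moments of both terms are bounded by \eqref{norm}, and are at least $1$ by Jensen's inequality. Hence $\E e^{\gamma S_s^{\ell'}(0)}\sim\E e^{\gamma S_s^{\ell''}(0)}$. Now let $s\to\infty$.
\end{proof}

We turn to the restart. Consider a field $X=X^{\ell'}_{N,\epsilon}$ with $N\le\infty$, $T\to\infty$ and $|\ell'-\ell|\le4\epsilon_*$. Fix $K\ge1$ and put $m=k_{T-K}$. For a constant initial phase $\omega$, let
\[
\Xi(x,\omega)=\int\tilde\psi_{m,N}(x+\epsilon y,\omega)\phi(y)\,dy,\qquad \rho(a)=\E e^{a\Xi(x,\omega)} .
\]
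By rotation invariance, the law of $\Xi(x,\omega)$ does not depend on $(x,\omega)$. Since $\min\{N/m,L/(m\epsilon)\}\le e^K$, Jensen's inequality and Lemma~\ref{le:tail}(i) give
\begin{equation}\label{rho}
1\le\rho(a)\le C(a,K)\qquad(a\in\R).
\end{equation}

Let $|z-x|\le\epsilon_*$ and $x'=x+\epsilon_*$. Then $\varpi_m(z)\le\varpi_m(x')$, and $\omega\mapsto\kappa\omega+\tilde\psi_{m,N}(z,\omega)$ is nondecreasing. Therefore
\begin{align*}
\tilde\psi_N(z)&=\kappa\varpi_m(z)+\tilde\psi_{m,N}(z,\varpi_m(z))-\kappa(m+1)z/L\\
&\le\psi_m(x')+\tilde\psi_{m,N}(z,\varpi_m(x'))+2\kappa(m+1)\epsilon_*/L .
\end{align*}
The last term is eventually at most $4\kappa e^{-K}$. A matching lower bound holds with $x'=x-\epsilon_*$. We integrate these bounds against $\phi$; when $N=\infty$, we do so at a finite step and pass to the limit. Write $x_1=u-\ell'/2$, $x_2=u+\ell'/2$, $S_t^\pm=S_t^{\ell'\pm2\epsilon_*}$ and
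\[
X^\pm(u)=S^\pm_{T-K}(u)+\Xi\big(x_2,\varpi_m(x_2\pm\epsilon_*)\big)-\Xi\big(x_1,\varpi_m(x_1\mp\epsilon_*)\big).
\]
The result is
\begin{equation}\label{sandwich}
X^--\delta_K\le X\le X^++\delta_K,\qquad\delta_K=8\kappa e^{-K}.
\end{equation}
For $0\le t\le T-K$, define $R^\pm$ by
\[
e^{\gamma X^\pm(u)}=A_t\,e^{\gamma S^\pm_t(u)}R^\pm(u),\qquad A_t=(m/k_t)^{\gamma^2/2}\rho(\gamma)\rho(-\gamma).
\]
By \eqref{rho} and the first bound of Proposition~\ref{pr:exp}(i),
\begin{equation}\label{R2}
\E[R^\pm(u)^2|\F_t]\le C(K)\,e^{C_0(T-t)},
\end{equation}
where $C_0$ depends only on $\beta$ and $\gamma$. The following decoupling is proved in Section~\ref{sec:mix}.

\begin{proposition}\label{pr:mix}
Fix $K$, and suppose that $t\to\infty$ and $T-t\to\infty$. Then, for either sign,
\[
\E[R^\pm(u)|\F_t]=1+o(1),\qquad\E[R^\pm(u)R^\pm(v)|\F_t]=1+o(1).
\]
The errors are deterministic, and uniform for $u\in J$ and $(u,v)\in J^2\setminus D_t$ respectively.
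\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We apply the construction to the three fields
\[
X^\ell_{N,\epsilon_N},\qquad X^{\ell+4\epsilon_*}_{\infty,\epsilon_*},\qquad X^{\ell-4\epsilon_*}_{\infty,\epsilon_*},
\]
which share the same $T$. If $T-t$ is held fixed, Lemma~\ref{le:apriori}(i) gives
\begin{equation}\label{slow}
e^{C_0(T-t)}\,(\cZ_t^{\ell+j\epsilon_*})^{\otimes2}(D_t)=o_\P(1),\qquad j\in\{\pm2,\pm6\}.
\end{equation}
By a diagonal argument, we can choose $t$ so that $T-t\to\infty$, $T-t\le\sqrt T$, and \eqref{slow} still holds. Then $b(t)\sim b(T)$.

Take one of the three fields, with arc length $\ell'$ and measure $\mu$. Write $\cZ^\pm=\cZ_t^{\ell'\pm2\epsilon_*}$; these measures are $\F_t$-measurable. By Proposition~\ref{pr:mix} and \eqref{R2},
\[
\E\Big[\big(\cZ^\pm(R^\pm w)-\cZ^\pm(w)\big)^2\,\Big|\,\F_t\Big]\le o(1)\,\cZ^\pm(w)^2+C(K)e^{C_0(T-t)}(\cZ^\pm)^{\otimes2}(D_t).
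\]
The right side is $o_\P(1)$ by Lemma~\ref{le:apriori}(i) and \eqref{slow}. Hence $\cZ^\pm(R^\pm w)=\cZ^\pm(w)+o_\P(1)$.

Now exponentiate \eqref{sandwich} and take expectations. Proposition~\ref{pr:mix} and Lemma~\ref{le:apriori}(ii) give, for either sign,
\[
e^{-\gamma\delta_K}-o(1)\le\frac{\E e^{\gamma X(0)}}{A_t\,\E e^{\gamma S_t^\pm(0)}}\le e^{\gamma\delta_K}+o(1).
\]
Using \eqref{sandwich} once more, we obtain
\begin{equation}\label{twosided}
e^{-2\gamma\delta_K}\cZ_t^{\ell'-2\epsilon_*}(w)-o_\P(1)\le\mu(w)\le e^{2\gamma\delta_K}\cZ_t^{\ell'+2\epsilon_*}(w)+o_\P(1).
\end{equation}
The measure $\cZ_t^{\ell+2\epsilon_*}$ appears in the upper bound for the first field and in the lower bound for the second. Similarly, $\cZ_t^{\ell-2\epsilon_*}$ links the first field to the third. Thus
\[
e^{-4\gamma\delta_K}\mu^{\ell-4\epsilon_*}_{\infty,\epsilon_*}(w)-o_\P(1)\le\mu^\ell_{N,\epsilon_N}(w)\le e^{4\gamma\delta_K}\mu^{\ell+4\epsilon_*}_{\infty,\epsilon_*}(w)+o_\P(1).
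\]
Both Gaussian integrals converge in law to $\nu^\gamma(w)$ by Lemma~\ref{le:circle}(iii). Letting $K\to\infty$ proves the first assertion. Its equivalence with vague convergence in law is \cite[Theorem 16.16]{Kal}.
\end{proof}

\subsection{Moments and the supercritical phase}

\begin{proof}[Proof of Theorem~\ref{th:moments}]
By uniform integrability, it suffices to bound $\E\mu^\ell_{N,\epsilon}(w)^p$ for $p<0$ and for $1<p<2/\gamma^2$. In both ranges $x\mapsto x^p$ is convex. By \eqref{dom1}, \eqref{norm} and Jensen's inequality,
\[
\E\mu^\ell_{N,\epsilon}(w)^p\le C\,\E\Big(\epsilon_*^{\gamma^2/2}\int e^{\gamma Y^\pm}w\Big)^p,
\]
with $Y^+$ if $p>1$ and $Y^-$ if $p<0$. For $p>1$, cover $J$ by finitely many intervals of length $|\ell|/2$. For $p<0$, restrict to one short interval on which $w$ is bounded below. Lemmas \ref{le:kahane}(i) and \ref{le:circle}(ii) then bound the right side.
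\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:super}]
(i) By Lemmas \ref{le:kahane}(ii) and \ref{le:circle}(ii), and the same covering, the assertion holds for the fields $Y^\pm$. Inequality \eqref{dom2} transfers it to $X_{N,\epsilon}$. The argument also applies if $\ell$ is replaced by a sequence tending to $\ell$.

(ii) Now $\epsilon=0$ and $e^T=N/L$. We write $\M^\gamma_N=\M^\gamma_{N,0}$. Let $M_N=\max_JX_N-\mm(T)$, attained at $u_*$. If $w$ is supported in $J$, then $\M_N^3(w)\le e^{M_N}\M_N^2(w)$, where the superscripts are values of $\gamma$. By (i), $M_N$ is bounded below in probability.

For $|u-u_*|\le L/N$, inclusion of arcs gives $X_{N,0}^{\ell+2L/N}(u)\ge X_N(u_*)-C$. Hence $e^{2M_N}$ is at most a constant times $\M^2_N(w')$, computed with arc length $\ell+2L/N$ and a test function $w'\ge1$ near $J$. By (i), $M_N$ is bounded above in probability.

(iii) The field $X_N-\mm(T)$ takes values in $x_N+h\Z$, for a deterministic $x_N\in[0,h)$. So
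\[
\M_N^\gamma(w)=\sum_{j\in\Z}e^{\gamma(x_N+hj)}V_{N,j},\qquad V_{N,j}=e^T\int w\,\mathbf 1\{X_N-\mm(T)=x_N+hj\}.
\]
Each $V_{N,j}$ is tight, by (i) with $\gamma=2$. Fix a subsequence along which $x_N\to x$ and $(V_{N,j})_j\Rightarrow(V_j)_j$.

Let $\gamma>2$. The terms with $j\le-B$ sum to at most $e^{-(\gamma-2)h(B-1)}\M_N^2(w)$. By (ii), the terms with $j\ge B$ all vanish with high probability when $B$ is large. Therefore, along the subsequence,
\[
\M_N^\gamma(w)\Rightarrow\M^\gamma:=\sum_je^{\gamma(x+hj)}V_j .
\]
By (i), $\M^\gamma\in(0,\infty)$ almost surely. It follows that $j_*=\max\{j:V_j>0\}$ is well defined and finite, and that
\begin{equation}\label{lattice}
\gamma^{-1}\log\M^\gamma\to x+hj_*\qquad\text{almost surely as }\gamma\to\infty .
\end{equation}

Suppose that a sequence $a_N$ as in (iii) exists for some $\gamma>2$. By convergence of types, the laws of $\gamma^{-1}\log\M^\gamma$ and $\gamma^{-1}\log\mathcal P^\gamma(w)$ are then translates of each other. Put $a=\sqrt2/\gamma$. The variable $\mathcal P^\gamma(w)$ has the law of $\nu^{\sqrt2}(w^a)^{1/a}\mathsf S_a$, where $\mathsf S_a$ is independent of $\nu^{\sqrt2}$ and $\E e^{-\lambda\mathsf S_a}=e^{-\lambda^a}$. Since $\E\mathsf S_a^{-as}=\Gamma(1+s)/\Gamma(1+as)$ for $s\ge0$, the variable $\mathsf S_a^{-a}$ converges in law to a standard exponential variable as $a\to0$. So $\gamma^{-1}\log\mathsf S_a$ converges to a law with a bounded density, and for each $r>0$,
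\[
\limsup_{\gamma\to\infty}\ \sup_y\ \P\big(|\gamma^{-1}\log\mathcal P^\gamma(w)-y|\le r\big)\le Cr .
\]
By \eqref{lattice}, the corresponding $\liminf$ for $\M^\gamma$ is at least $\max_j\P(j_*=j)>0$. Taking $r$ small shows that the two laws are not translates of each other when $\gamma$ is large.
\end{proof}

\subsection{The $\mathrm{Sine}_\beta$ process}

\begin{proof}[Proof of Theorem~\ref{th:sine}]
Fix $n$ large and $\epsilon\ge0$. Take $L=N/n$ and let $N\to\infty$. By stationarity, $\Lambda$ almost surely has no point at a given location. So $X_N\to X_n^{\rm Sine}$ in finite-dimensional distributions. By \eqref{norm}, all exponential moments of $X_N(u)$ are bounded in $N$. By Jensen's inequality, so are those of $X_{N,\epsilon}(u)$, and so are the moments of either sign of $\int e^{\gamma X_{N,\epsilon}}w$.

We apply the sampling principle first to the integral against $\phi$, and then to the integral against $w$. It shows that $\int e^{\gamma X_{N,\epsilon}}w$ converges in law to its $\mathrm{Sine}_\beta$ analogue. Its complex moments converge too, as do $\E e^{\gamma X_{N,\epsilon}(0)}$ and $\Var X_{N,\epsilon}(0)$.

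For each $n$, choose $N=N(n)\ge n^2$ so large that the errors in these convergences, for the quantities under consideration, tend to $0$ as $n\to\infty$. Then \eqref{meso} holds. Theorems \ref{th:main}--\ref{th:reg} and Theorem~\ref{th:super}(i) transfer to $\mathrm{Sine}_\beta$, the last one also for varying $\ell$. The deduction of parts (ii) and (iii) from (i) applies without change.
\end{proof}

\section{Asymptotic analysis}\label{sec:asym}

\subsection{Proof of Proposition~\ref{pr:exp}}\label{sec:exp}

Write $\varpi_k^x=\varpi_{m,k}(x,\omega(x))$, $\xi_k^x=\xi(\alpha_ke^{i\varpi_k^x})$ and $\Delta_k=\varpi_k^x-\varpi_k^y$. Let $\E_k$ be the conditional expectation given $\alpha_0,\dots,\alpha_{k-1}$. By rotation invariance,
\begin{equation}\label{cov}
\E_k\xi_k^x=0,\qquad\E_k[\xi_k^x\xi_k^y]=\frac{\cos\Delta_k}{2k}+O(k^{-3/2}).
\end{equation}
The increments are bounded, so $\E_k\exp\int\xi_k^x\sigma(dx)\le1+C/k$ for real $\sigma$. This proves the first bound in (i).

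We cancel the terms $x\ne y$ in \eqref{cov} with a corrector. For $x\neq y$, let $\delta\in[-\pi,\pi]$ be congruent to $(x-y)/L$ modulo $2\pi$, and put
\[
p_k=\frac1{1+k|\delta|},\qquad c_k=|\delta|\,p_k\,\Re\frac{e^{i\Delta_k}}{1-e^{i\delta}} .
\]
Then $|c_k|\le Cp_k$, $|\delta|p_k=(1-p_k)/k$ and $0\le p_k-p_{k+1}\le p_k/k$. We have $e^{i\Delta_{k+1}}=e^{i\Delta_k}e^{i\delta}e^{i\zeta_k}$, where $\E_k\zeta_k=0$ and $|\zeta_k|\le2\pi|\alpha_k|$. Expanding $e^{i\zeta_k}$ gives
\begin{equation}\label{corr}
c_{k+1}-c_k=-\frac{\cos\Delta_k}k+\lambda_k+O\big(p_k(|\alpha_k|^2+k^{-1})\big),\qquad\E_k\lambda_k=0,\quad|\lambda_k|\le Cp_k|\alpha_k| .
\end{equation}

Let $\sigma$ be a complex measure with $\|\Re\sigma\|\le4A$. Put
\[
B=1+\|\sigma\|,\qquad v=\frac14\sum_x\sigma(\{x\})^2,\qquad P_k=\iint_{x\ne y}p_k\,d|\sigma|\,d|\sigma| ,
\]
and assume for now that
\begin{equation}\label{small}
B^2\le Cm,\qquad P_m\le C .
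\end{equation}
Define
\[
H_k=\int\psi_{m,k}(x,\omega(x))\,\sigma(dx)-v\log\frac km+\frac14\iint_{x\ne y}c_k\,d\sigma\,d\sigma ,
\]
and write $g_k=H_{k+1}-H_k=\int\xi_k^x\sigma(dx)+g_k'$. By \eqref{corr}, $|g_k'|\le C(B^2/k+P_k|\alpha_k|)$. With \eqref{small}, this gives $\Re g_k\le C$ and $\E_k|g_k|^3\le CB^3k^{-3/2}$. Put $e_k=B^3k^{-3/2}+BP_k/k$. By \eqref{corr} and \eqref{cov},
\begin{align*}
\E_kg_k&=-\frac vk-\frac1{4k}\iint_{x\ne y}\cos\Delta_k\,d\sigma\,d\sigma+O(e_k),\\
\frac12\E_kg_k^2&=\frac vk+\frac1{4k}\iint_{x\ne y}\cos\Delta_k\,d\sigma\,d\sigma+O(e_k).
\end{align*}
Taylor's formula now yields
\begin{equation}\label{step}
\E_ke^{H_{k+1}-H_k}=1+O(e_k).
\end{equation}
Note also that
\begin{equation}\label{sum}
p_m+\sum_{k\ge m}\frac{p_k}k\le C\log\Big(1+\frac1{m|\delta|}\Big).
\end{equation}

For real $\sigma$ with $\|\sigma\|\le A$, condition \eqref{small} holds and $e_k=O(1/k)$ is small. Multiply the estimates \eqref{step}, and remove the correctors at $k=m$ and $k=m'$ at a cost $O(P_m)$. With \eqref{sum}, this proves (i).

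For (ii), put $v_0=\frac14\sum(\Re z_j)^2\ge\Re v$ and $\mathcal E=B^3(m^{-1/2}+L/(md))$. Part (i), applied to $\Re\sigma$, gives $\E|e^{\Psi(\sigma)}|\le C(m'/m)^{v_0}$. This proves (ii) if $\mathcal E\ge1$. If $\mathcal E<1$, then \eqref{small} holds and $P_m+\sum_{k\ge m}e_k\le C\mathcal E$. Part (i) also gives $\E|e^{H_k}|\le C(m'/m)^{v_0-\Re v}$ for $m\le k\le m'$. Summing \eqref{step}, we get
\[
|\E e^{H_{m'}}-e^{H_m}|\le C\mathcal E\,(m'/m)^{v_0-\Re v}.
\]
Multiply by $(m'/m)^v$ and remove the correctors, which are $O(\mathcal E)$. This proves (ii). \qed

\subsection{Proof of Lemma~\ref{le:tail}}

Write $\Xi=\Xi'+\Xi''$, where $\Xi''$ is the step involving $\eta$, and $\Xi''=0$ if $N=\infty$. Then $|\Xi''|\le\pi\kappa$. If $N/m$ is bounded, (i) follows from the first bound in Proposition~\ref{pr:exp}(i).

For $\epsilon>0$, the image of $\phi(y)dy$ on the circle under $y\mapsto x+\epsilon y$ has density at most $C/\epsilon$. Proposition~\ref{pr:exp}(i) therefore gives
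\[
\log\E e^{\pm a\Xi'}\le C\Big(m^{-1/2}+\int_0^1\log\Big(1+\frac L{m\epsilon r}\Big)dr\Big).
\]
The bound does not depend on the last step. So for $N=\infty$ the martingale defining $\Xi$ converges in $L^2$, and the bound persists by Fatou's lemma. This completes the proof of (i).

Under the assumptions of (ii), we get $\E\cosh(a\Xi')\to1$, so $\Xi'=o_\P(1)$. For the last step, use the Fourier series $\xi(e^{i\vartheta})=2\kappa\sum_{j\ge1}j^{-1}\sin j\vartheta$ and average over $\eta$:
\[
\E(\Xi'')^2=2\kappa^2\sum_{j\ge1}j^{-2}\iint\E\cos\big(j(\varpi_{N-1}^{x+\epsilon y}-\varpi_{N-1}^{x+\epsilon y'})\big)\phi(y)\phi(y')\,dy\,dy' .
\]
For fixed $j$ and $y\ne y'$, apply Proposition~\ref{pr:exp}(ii) with coefficients $\pm ij/\kappa$, $m'=N-1$ and $d=\epsilon|y-y'|$. It shows that the expectation tends to $0$, uniformly in $x$ and $\omega(\cdot)$. By dominated convergence, $\Xi''=o_\P(1)$. Part (i) supplies the uniform integrability needed for (ii). \qed

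\subsection{Proof of Proposition~\ref{pr:mix}}\label{sec:mix}

Let $x_1,\dots,x_p$, with $p=2$ or $4$, be the endpoints of the arcs involved. Let $x_j'=x_j\pm\epsilon_*$ be the shifted endpoints used in $X^\pm$, and let $a_j=\pm\gamma$ be their coefficients. Since $\epsilon_*\le e^{-t}$, the points in each of these two families are eventually at mutual distances at least $\frac12e^{-t/2}$.

The conditional expectations depend on the past only through the phases $\varpi_{k_t}(x_j')$. To prove uniformity, we take an arbitrary sequence of points and of values of these phases. We are then free to pass to subsequences.

\medskip\noindent\emph{Step 1: the phases at step $m$.}
Let $\mathbb Q$ be the conditional law, reweighted by $\exp\sum_ja_j(\psi_m-\psi_{k_t})(x_j')$ and normalized. By Proposition~\ref{pr:exp}(ii), the normalizing constant is $(1+o(1))(m/k_t)^{p\gamma^2/4}$.

Put $\omega_j=\varpi_m(x_j')$. For $\mathbf n\in\Z^p\setminus\{0\}$, the same proposition with $z_j=a_j+in_j/\kappa$ gives
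\[
\big|\E_{\mathbb Q}e^{i\sum n_j\omega_j}\big|\le(1+o(1))(m/k_t)^{-|\mathbf n|^2/4\kappa^2}+o(1)\to0 .
\]
So the $\omega_j$ are asymptotically independent and uniform modulo $2\pi$, and this remains true after any deterministic shifts. Under $\mathbb Q$, the variables $(\alpha_k)_{k\ge m}$ and $\eta$ keep their law and are independent of the $\omega_j$.

Put $\Xi_j=\Xi(x_j,\omega_j)$. It remains to show that $\E_{\mathbb Q}\prod_je^{a_j\Xi_j}\sim\prod_j\rho(a_j)$. Each $\Xi_j$ has exponential moments $\rho(\cdot)$, which satisfy \eqref{rho}. It is therefore enough to show that the $\Xi_j$ are asymptotically independent under $\mathbb Q$.

Pass to a subsequence along which $m\epsilon/L\to\lambda\in[0,1]$ and $N/m\to\tau\in(1,\infty]$. Since $\min\{\tau,1/\lambda\}=e^K$, we have $\lambda>0$ if $\tau=\infty$.

\medskip\noindent\emph{Step 2: the driving noises.}
For $s\ge1$, put
\[
\alpha_k^{(j)}=\alpha_ke^{i\omega_j+i(k-m)x_j/L},\qquad W_j^N(s)=\sum_{m\le k<\lfloor sm\rfloor}\alpha_k^{(j)} .
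\]
Given the $\omega_j$, the vectors $(\alpha_k^{(j)})_j$ are independent and centered, with $\E\alpha_k^{(j)}\alpha_k^{(l)}=0$. The sequence $\E|\alpha_k|^2$ is decreasing, so Abel summation gives, for $j\ne l$,
\[
\Big|\sum_{m\le k<\lfloor sm\rfloor}\E\,\alpha_k^{(j)}\overline{\alpha_k^{(l)}}\Big|\le\frac{CL}{m|x_j-x_l|}\to0 .
\]
For $j=l$ the sum tends to $\frac2\beta\log s$. Also $\sum_{k\ge m}\E|\alpha_k|^4\to0$. By the functional central limit theorem, the $W_j^N$ converge to independent, time-changed complex Brownian motions $W_j$. The estimates are uniform in the $\omega_j$, and the limit law does not depend on them.

If $\tau<\infty$, put $\eta_j^N=\eta+\omega_j+(N-1-m)x_j/L$ modulo $2\pi$. By Step 1, $(W_j^N,\eta_j^N)_j$ converges in law to $(W_j,\eta_j)_j$, where the $\eta_j$ are uniform and all $2p$ components are independent.

\medskip\noindent\emph{Step 3: the diffusion limit.}
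Fix $y$, and put $\chi^N_{j,y}(s)=\psi_{m,\lfloor sm\rfloor}(x_j+\epsilon y,\omega_j)$. By \eqref{rec}, the increment of this process at step $k$ is
\[
\xi\big(\alpha_k^{(j)}\exp(i(k-m)\epsilon y/L+i\chi/\kappa)\big),
\]
where $\chi$ is its current value. Since $\xi(z)=2\kappa\Im z+O(|z|^2)$,
\[
\chi^N_{j,y}(s)=U^N_{j,y}(s)+2\kappa\,\Im\int_1^se^{i\lambda y(r-1)+i\chi^N_{j,y}(r-)/\kappa}\,dW_j^N(r),
\]
where $U^N_{j,y}$ is a martingale whose variance tends to $0$ on bounded intervals.

We use the following case of \cite[Theorem 5.4]{KP}. Consider a system of stochastic equations with bounded Lipschitz coefficients, driven by martingales whose variances are uniformly bounded on compact intervals. If the driving martingales and the additive terms converge jointly in law, then the solutions converge jointly with them to the solution of the limiting system.

Thus, jointly for finitely many pairs $(j,y)$ and together with the $\eta_j^N$, the processes $\chi^N_{j,y}$ converge to the solutions of
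\[
d\chi_{j,y}=2\kappa\,\Im\big(e^{i\lambda y(s-1)+i\chi_{j,y}/\kappa}\,dW_j\big),\qquad\chi_{j,y}(1)=0 .
\]
These are strong solutions, so $\chi_{j,y}$ is a function of $W_j$ alone.

If $\tau<\infty$, the step involving $\eta$ is a bounded function of the phase, continuous except at one point of the circle. The limiting phase is uniform, so $\tilde\psi_{m,N}(x_j+\epsilon y,\omega_j)$ converges, in finite-dimensional distributions in $(j,y)$, to
\[
\chi_{j,y}(\tau)+\xi\big(e^{i\eta_j+i\lambda y(\tau-1)+i\chi_{j,y}(\tau)/\kappa}\big).
\]
These limiting processes are independent for different $j$. The second moments are bounded by \eqref{cov}. By the sampling principle, the $\Xi_j$ are asymptotically independent.

If $\tau=\infty$, the same argument shows that the integrals $\int\chi^N_{j,y}(s)\phi(y)dy$ are asymptotically independent for each fixed $s$. Since $\lambda>0$, we can apply Lemma~\ref{le:tail}(ii) from step $\lfloor sm\rfloor$. It shows that these integrals differ from the $\Xi_j$ by quantities tending to $0$ in probability, as the index and then $s$ tend to infinity. So the $\Xi_j$ are again asymptotically independent. \qed

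\appendix
\section{Gaussian multiplicative chaos}\label{app}

On an open interval of length $|\ell|$, the covariance of $G$ is $-\log|u-v|$ plus a smooth function. For such fields, Theorem~\ref{th:gauss} follows from \cite{Ber,RV} in the subcritical case. The critical case is \cite[Theorem 5.3]{JSW}; see also \cite[Theorem 2.5]{Pow} and \cite{Lac}, and \cite{DRSV} for the support and the absence of atoms. The convergence holds in probability, so a partition of unity extends it to $\R$.

\begin{lemma}\label{le:kahane}
Let $Y_\epsilon$ be continuous centered Gaussian fields on a compact interval $I$ of positive length. Suppose that, uniformly as $\epsilon\to0$,
\begin{equation}\label{logcov}
\E Y_\epsilon(u)Y_\epsilon(v)=-\log\max\{|u-v|,\epsilon\}+O(1).
\end{equation}
\begin{enumerate}
\item[(i)] If $0<\gamma<\sqrt2$, and $p<0$ or $1<p<2/\gamma^2$, then $\E\big(\epsilon^{\gamma^2/2}\int_Ie^{\gamma Y_\epsilon}\big)^p$ is bounded.
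\item[(ii)] If $\gamma>\sqrt2$, then $\log\big(\epsilon^{-1}\int_Ie^{\gamma(Y_\epsilon-\mm(\log1/\epsilon))}\big)$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first the martingale cutoff of a $\star$-scale invariant field, which satisfies \eqref{logcov}. Part (i) is then the standard moment bound \cite[Section 2]{RV}. Part (ii) follows from the main theorem of \cite{MRV}, which says that the expression inside the logarithm converges in law to a limit in $(0,\infty)$.

In general, let $M$ and $M'$ be the normalized masses of two fields whose covariances differ by at most $c$. Kahane's inequality \cite{RV} gives $\E F(M)\le\E F(\Omega M')$ for convex $F$, and the same with $M$ and $M'$ exchanged. Here $\Omega$ is an independent lognormal variable of mean one, whose law depends only on $c$ and $\gamma$. Take $F(x)=x^p$ for (i), and $F(x)=e^{-\lambda x}$ with $\lambda>0$ arbitrary for (ii).
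\end{proof}

\begin{lemma}\label{le:circle}
Let $L\to\infty$ and $\epsilon\to0$, with $\epsilon>0$, and let $J$ be a compact interval.
\begin{enumerate}
\item[(i)] Let $\phi$ be a Schwartz probability density. There are centered stationary Gaussian fields $H^\pm$, independent of everything else, with $\E\sup_J|H^\pm|^2\to0$, such that $X^\ell_{\infty,\epsilon}+H^-$ and $G_\epsilon+H^+$ have the same law on $J$.
\item[(ii)] For compactly supported $\phi$, the field $X^{\ell'}_{\infty,\epsilon}$ satisfies \eqref{logcov} for $|u-v|\le|\ell|/2$. This holds uniformly for large $L$, small $\epsilon$, and $\ell'$ near $\ell$.
\item[(iii)] For compactly supported $\phi$, $0<\gamma\le\sqrt2$ and $\ell'\to\ell$, the measures $\mu^{\ell'}_{\infty,\epsilon}$ converge in law to $\nu^\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the covariance of $\psi_\infty$ and the product formula for the sine, the field $\psi_\infty(u+\ell/2)-\psi_\infty(u-\ell/2)$ has covariance function
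\[
\frac12\log\frac{|\sin(\frac{x+\ell}{2L})\sin(\frac{x-\ell}{2L})|}{\sin^2(\frac x{2L})}=\sum_{a\in\Z}Q(x+2\pi La).
\]
Part (ii) follows by convolution.

Let $Q_\epsilon$ be the covariance function of $G_\epsilon$. It and each of its derivatives are $O(x^{-2})$ for $|x|\ge2|\ell|+1$, uniformly in $\epsilon\le1$. So the difference of the two covariances in (i), namely
\[
r(x)=\sum_{a\ne0}Q_\epsilon(x+2\pi La),
\]
tends to $0$ in $C^4$ on compact sets. Multiply $r$ by a fixed smooth even cutoff equal to $1$ on $J-J$. The Fourier transform $\hat r$ of the product is real and even, and $\int(1+k^2)|\hat r(k)|\,dk\to0$. Let $H^+$ and $H^-$ have the positive and negative parts of $\hat r$ as spectral densities. The two sums in (i) then have the same covariance on $J$. Moreover $\E\|H^\pm\|^2_{H^1(J)}\to0$, and the Sobolev embedding proves (i).

For $\ell'=\ell$, part (iii) follows from (i) and Theorem~\ref{th:gauss}. The general case reduces to this one by multiplying $u$, $\epsilon$ and $L$ by $\ell/\ell'$, which tends to $1$.
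\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ber} N. Berestycki. An elementary approach to Gaussian multiplicative chaos. \emph{Electron. Commun. Probab.} 22 (2017).
\bibitem{BH} F. Bertacco, M. Hairer. Uniqueness of supercritical Gaussian multiplicative chaos. arXiv:2504.07552.
\bibitem{BSZ} P. Bourgade, M. Sodin, O. Zeitouni. The Paley--Wiener excess and a local law for the $\mathrm{Sine}_\beta$ process. arXiv:2611.12602.
\bibitem{Buf} A. I. Bufetov. Gaussian multiplicative chaos for the sine-process. \emph{Russian Math. Surveys} 78 (2023).
\bibitem{CMN} R. Chhaibi, T. Madaule, J. Najnudel. On the maximum of the C$\beta$E field. \emph{Duke Math. J.} 167 (2018).
\bibitem{CMNN} R. Chhaibi, P.-L. M\'eliot, J. Najnudel, A. Nikeghbali. Fisher--Hartwig asymptotics and critical moments for the circular beta ensemble. arXiv:2611.02205.
\bibitem{CN} R. Chhaibi, J. Najnudel. On the circle, Gaussian multiplicative chaos and beta ensembles match exactly. arXiv:1904.00578.
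\bibitem{CFLW} T. Claeys, B. Fahs, G. Lambert, C. Webb. How much can the eigenvalues of a random Hermitian matrix fluctuate? \emph{Duke Math. J.} 170 (2021).
\bibitem{DRSV} B. Duplantier, R. Rhodes, S. Sheffield, V. Vargas. Critical Gaussian multiplicative chaos: convergence of the derivative martingale. \emph{Ann. Probab.} 42 (2014).
\bibitem{HP} D. Holcomb, E. Paquette. The maximum deviation of the $\mathrm{Sine}_\beta$ counting process. arXiv:1801.08989.
\bibitem{JS} J. Junnila, E. Saksman. Uniqueness of critical Gaussian chaos. \emph{Electron. J. Probab.} 22 (2017).
\bibitem{JSW} J. Junnila, E. Saksman, C. Webb. Decompositions of log-correlated fields with applications. \emph{Ann. Appl. Probab.} 29 (2019).
\bibitem{Kal} O. Kallenberg. \emph{Foundations of Modern Probability}, 2nd ed. Springer, 2002.
\bibitem{Kil} R. Killip. Gaussian fluctuations for $\beta$ ensembles. \emph{Int. Math. Res. Not.} (2008).
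\bibitem{KN} R. Killip, I. Nenciu. Matrix models for circular ensembles. \emph{Int. Math. Res. Not.} (2004).
\bibitem{KS} R. Killip, M. Stoiciu. Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles. \emph{Duke Math. J.} 146 (2009).
\bibitem{KP} T. Kurtz, P. Protter. Weak limit theorems for stochastic integrals and stochastic differential equations. \emph{Ann. Probab.} 19 (1991).
\bibitem{Lac} H. Lacoin. Critical Gaussian multiplicative chaos revisited. arXiv:2209.06683.
\bibitem{Lam} G. Lambert. Mesoscopic central limit theorem for the circular $\beta$-ensembles and applications. \emph{Electron. J. Probab.} 26 (2021).
\bibitem{LN} G. Lambert, J. Najnudel. Subcritical multiplicative chaos and the characteristic polynomial of the C$\beta$E. arXiv:2407.19817.
\bibitem{LNPZ} G. Lambert, J. Najnudel, E. Paquette, O. Zeitouni. The mass of the critical C$\beta$E chaos. arXiv:2611.38764.
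\bibitem{LOS} G. Lambert, D. Ostrovsky, N. Simm. Subcritical multiplicative chaos for regularized counting statistics from random matrix theory. \emph{Comm. Math. Phys.} 360 (2018); arXiv:1612.02367.
\bibitem{MRV} T. Madaule, R. Rhodes, V. Vargas. Glassy phase and freezing of log-correlated Gaussian potentials. \emph{Ann. Appl. Probab.} 26 (2016).
\bibitem{NSW} M. Nikula, E. Saksman, C. Webb. Multiplicative chaos and the characteristic polynomial of the CUE: the $L^1$-phase. \emph{Trans. Amer. Math. Soc.} 373 (2020).
\bibitem{PZ} E. Paquette, O. Zeitouni. The extremal landscape for the C$\beta$E ensemble. arXiv:2209.06743.
\bibitem{Pow} E. Powell. Critical Gaussian multiplicative chaos: a review. arXiv:2006.13767.
\bibitem{RV} R. Rhodes, V. Vargas. Gaussian multiplicative chaos and applications: a review. \emph{Probab. Surv.} 11 (2014).
\bibitem{Webb} C. Webb. The characteristic polynomial of a random unitary matrix and Gaussian multiplicative chaos: the $L^2$-phase. \emph{Electron. J. Probab.} 20 (2015).
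\end{thebibliography}

\end{document}
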